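\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{choice}[theorem]{Choice of constants}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\ff}{\mathbb F}
\newcommand{\CAT}[1]{\mathrm{CAT}(#1)}
\newcommand{\coneoff}[1]{\widehat{#1}}

\begin{document}

\title{Incubulable $3$-pseudomanifold groups from truncated cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
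Manning and Ruffoni proved that coning off the totally geodesic boundary of a compact hyperbolic $3$-manifold can produce a negatively curved pseudomanifold whose fundamental group has an infinite quasiconvex subgroup with property (T). We give a short proof of their theorem, by gluing truncated cubes according to three explicit permutations. One choice of dihedral angles gives the hyperbolic manifold, and another gives the negatively curved metric on its cone-off. This metric is piecewise hyperbolic, which answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

The Cannon Conjecture, a proof of which was recently announced in \cite{OAI26}, is equivalent to the statement that word hyperbolic groups with $2$-sphere boundary are \emph{cubulable}, that is, act geometrically on $\CAT 0$ cube complexes (see \cite[\S 1]{MR26}). This led Manning and Ruffoni to the following.

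\begin{question}[{\cite[Question 1.2]{MR26}}]
Must a word hyperbolic group be cubulable if its boundary is the Pontryagin sphere?
\end{question}

They found counterexamples among the fundamental groups of \emph{closed $3$-pseudomanifolds}, by which we mean finite $3$-dimensional polyhedral complexes whose vertex links are connected closed orientable surfaces. Such a space is \emph{negatively curved} if it carries a locally $\CAT{-1}$ metric. For a compact $3$-manifold $M$, the \emph{cone-off} $\coneoff M$ is the result of attaching a separate cone to each component of $\partial M$.

The purpose of this paper is to give a simple proof of their main result \cite[Theorem 1.3]{MR26}, in the following explicit form.

\begin{theorem}\label{thm:main}
For each prime $p\geq 13$ there is a compact connected hyperbolic $3$-manifold $M_p$, with totally geodesic boundary, for which the following hold.
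\begin{enumerate}
\item\label{item:negative} $\coneoff M_p$ is a closed $3$-pseudomanifold, and has a piecewise hyperbolic metric which is locally $\CAT{-1}$.
\item\label{item:T} Some infinite quasiconvex subgroup of $\pi_1(\coneoff M_p)$ has property (T).
\item\label{item:char} Each component of $\partial M_p$ has genus $1+\frac12p^4(p-3)$, and
\[\chi(\coneoff M_p)=12p^{11}(p-3)+24p^7.\]
In particular, both numbers tend to infinity with $p$.
\end{enumerate}
\end{theorem}

As in \cite[Corollary 1.4]{MR26}, the subgroup in \eqref{item:T} has the following consequences.

\begin{corollary}\label{cor:main}
The word hyperbolic group $\pi_1(\coneoff M_p)$ has no proper cubical action on a $\CAT 0$ cube complex, and no proper isometric action on a real or complex hyperbolic space. It does not have the Haagerup property, and it is not virtually RFRS.
\end{corollary}

\begin{remark}[The original proof]\label{rmk:comparison}
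The argument in \cite{MR26} starts from the Ramanujan graphs of Lubotzky--Phillips--Sarnak and Margulis, and hyperbolizes a mirrored handlebody using Andreev's Theorem. It then uses residual finiteness of a Coxeter group, together with length estimates for orbifold geodesics, to find a cover to which two coning theorems from \cite{KM} apply. None of these steps is needed here. We quote only the spectral criterion for property (T), which \cite{MR26} also uses, and textbook facts about hyperbolic and $\CAT\kappa$ geometry.

On the other hand, the manifolds in \cite{MR26} all cover one orbifold and have boundary systoles tending to infinity. These features are not part of their main theorem, but they are used in their application to relatively geometric cubulations \cite[Proposition 5.2]{MR26}, which we do not reprove.
\end{remark}

\begin{remark}[Polyhedral metrics]
Manning and Ruffoni ask for a variant of their construction in which the metric is piecewise hyperbolic \cite[Question 6.4]{MR26}. Theorem~\ref{thm:main} provides one.
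\end{remark}

\begin{remark}[Sources of the ingredients]
The plan of embedding a triangle complex with property (T) as a locally convex subspace is that of \cite{MR26}, whose complexes are based on \cite{LMW19}. Jankiewicz and Schreve \cite{JS26} extended the topological part of that plan to all finite complexes, without control of the geometry.

Our link graph is a Wenger graph \cite{We91}. Its girth and spectrum are known (see \cite{CLL14}), and we include the short proofs of the bounds we need. The permutations in \S\ref{sec:seed} are adapted from the polynomial transvections of Caprace and Kassabov \cite{CK23}, and the resulting group with property (T) is a close relative of the Kac--Moody--Steinberg groups of \cite{EJ10,CCKW22}. Gluing copies of a polyhedron along colored faces is a form of the reflection construction \cite{Da83}, and the truncation of hyperideal vertices is classical (see \cite{BB02}). What we add is the convexity statement in Lemma~\ref{lem:graph}\eqref{item:convex}, and its use with two hyperbolic structures on the truncated cube.
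\end{remark}

\subsection*{Outline of the paper}
We build a pseudomanifold $Z$ from truncated cubes, with $2p$ of them around every edge. Their triangular faces form eight copies of a $2$-complex $T$ whose fundamental group has property (T). If all dihedral angles are $\pi/p$, then the vertices lie beyond infinity, and cutting them off leaves a hyperbolic manifold $M$ with $\coneoff M=Z$. If instead the triangles are orthogonal to their neighbors, then the truncated cube is compact. A neighborhood of a vertex of $Z$ is then obtained from its neighborhood in $T$ by gluing along convex sets. This shows at once that $Z$ is negatively curved and that $T$ is locally convex.

In \S\ref{sec:prelim} we state the results we quote and construct $T$. In \S\ref{sec:cube} we describe the truncated cube, and in \S\ref{sec:gluing} we carry out the gluing. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in \S\ref{sec:proofs}, and \S\ref{sec:questions} contains two questions.

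\section{Preliminaries}\label{sec:prelim}

\subsection{Conditions on links}\label{sec:links}
The Euclidean cone $K(L)$ on a metric space $(L,d)$ has the metric
\[ d(sx,ty)^2=s^2+t^2-2st\cos\big(\min\{d(x,y),\pi\}\big).\]
Thus a map $L'\to L$ induces an isometric embedding of Euclidean cones exactly when it preserves $\min\{d,\pi\}$. The same is true for hyperbolic cones \cite[I.5.6]{BH99}. The Euclidean cone on the spherical join of $L$ with a point is $K(L)\times[0,\infty)$ \cite[I.5.15]{BH99}. We will use the following standard results.

\begin{theorem}[See \cite{BH99}]\label{thm:BH}
\leavevmode
\begin{enumerate}
\item\label{item:cone} \textup{(Berestovskii; II.3.14.)} $L$ is $\CAT 1$ if and only if $K(L)$ is $\CAT 0$.
\item\label{item:glue} \textup{(Reshetnyak; II.11.1.)} If two $\CAT 0$ spaces are glued by an isometry between complete convex subspaces, then the result is $\CAT 0$, and both spaces embed isometrically in it.
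\item\label{item:link} \textup{(Gromov; I.7.39, II.5.2.)} In a finite piecewise hyperbolic polyhedral complex, a small ball about a vertex is isometric to a ball about the tip of the hyperbolic cone on its link. The complex is locally $\CAT{-1}$ if all vertex links are $\CAT 1$.
\item\label{item:local} \textup{(II.4.14.)} A locally isometric embedding of a compact geodesic space in a compact, locally $\CAT 0$ geodesic space is $\pi_1$-injective, and lifts to an isometric embedding of universal covers.
\end{enumerate}
\end{theorem}

For a finite graph $\Lambda$, let $A$ be the operator which averages a function over the neighbors of each vertex. Let $\lambda_1(\Lambda)$ be the least positive eigenvalue of $I-A$.

\begin{theorem}[{\cite[Th\'eor\`eme 1]{Zuk96}, \cite[Corollary 1]{BS97}}]\label{thm:zuk}
Let $T$ be a finite connected $2$-dimensional simplicial complex. If the link of every vertex is a connected graph with $\lambda_1>\frac12$, then $\pi_1(T)$ has property (T).
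\end{theorem}

\subsection{The graph \texorpdfstring{$\Lambda$}{Lambda}}\label{sec:graph}

\begin{choice}
From now on $p\geq 13$ is a prime and $\ff=\zz/p\zz$.
\end{choice}

For $t\in\ff$, define two vectors of $\ff^4$ by
\[\gamma(t)=(t,t^2,t^3,t^4),\qquad v(t)=\gamma(t+1)-\gamma(t).\]
The coordinates of $v(t)$ are polynomials of degrees $0,1,2,3$, and the first is equal to $1$. Counting roots of polynomials gives two facts.
\begin{itemize}
\item[(F1)] An affine hyperplane contains $\gamma(t)$ for at most four values of $t$. Hence any five of the points $\gamma(t)$ are affinely independent.
\item[(F2)] A nonzero linear form vanishes on $v(t)$ for at most three values of $t$. Hence any four of the vectors $v(t)$ are linearly independent.
\end{itemize}

Let $\Lambda$ be the bipartite incidence graph between the points of $\ff^4$ and the affine lines parallel to some $v(t)$. It has $2p^4$ vertices. Its edge set is $E=\ff^4\times\ff$, where $(u,t)$ joins the point $u$ to the line $u+\ff v(t)$. Consider the permutations of $E$ given by
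\[\alpha(u,t)=(u+v(t),t),\qquad \beta(u,t)=(u,t+1).\]
An orbit of $\alpha$ consists of the $p$ edges at a line, and an orbit of $\beta$ consists of the $p$ edges at a point.

Given $w\in\ff^4$, put $q_t=w-\gamma(t)$, and let $\ell_t$ be the line through $q_t$ and $q_{t+1}=q_t-v(t)$. The vertices $q_0,\ell_0,q_1,\ell_1,\dots,q_{p-1},\ell_{p-1}$ form an embedded cycle $C_w\subset\Lambda$ of length $2p$. Its successive edges are found by applying $\alpha^{-1}$ and $\beta$ in turn:
\begin{equation}\label{eq:cycle}
(q_t,t)\overset{\alpha^{-1}}{\longmapsto}(q_{t+1},t)\overset{\beta}{\longmapsto}(q_{t+1},t+1).
\end{equation}
Each edge $(u,t)$ equals $(q_t,t)$ for exactly one $w$. So the orbits of $\beta\alpha^{-1}$ all have size $p$, and they are indexed by $w\in\ff^4$.

\begin{lemma}\label{lem:graph}
The graph $\Lambda$ satisfies the following.
\begin{enumerate}
\item\label{item:gap} $\Lambda$ is connected and $\lambda_1(\Lambda)>\frac12$.
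\item\label{item:girth} $\Lambda$ has girth at least $8$.
\item\label{item:convex} If an edge path without backtracking has length at most $3$ and both endpoints in $C_w$, then it is contained in $C_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
On functions on the set of points, $A^2$ acts by
\[A^2f(u)=\frac1{p^2}\sum_{s,t\in\ff}f(u+sv(t)).\]
The characters $u\mapsto e^{2\pi i\xi(u)/p}$, where $\xi$ is a linear form, are a basis of eigenfunctions. The eigenvalue is $\frac1p\#\{t\mid \xi(v(t))=0\}$, which by (F2) is at most $3/p$ when $\xi\neq0$. An eigenfunction of $A$ with nonzero eigenvalue is determined by its restriction to the points. Thus $1$ is a simple eigenvalue of $A$, and every other eigenvalue is at most $\sqrt{3/p}<\frac12$. This proves \eqref{item:gap}.

There is no $4$-cycle, since two lines meet at most once. A $6$-cycle would be a triangle in $\ff^4$, and its sides would give a linear relation among three of the vectors $v(t)$, contrary to (F2). This proves \eqref{item:girth}.

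For \eqref{item:convex} we may assume that the length is exactly $3$, because a shorter path can be prolonged along $C_w$ without backtracking. Up to reversal, the vertices of the path are then $q_s,\ell,y,\ell_t$, where $\ell\neq\ell_t$ is a line and $y\neq q_s$ is a point. Since $\ell$ meets $\ell_t$, it is parallel to $v(r)$ for some $r\neq t$. Therefore
\[ y=q_s+\lambda(q_{r+1}-q_r)=(1-\mu)q_t+\mu q_{t+1}\]
for some $\lambda,\mu\in\ff$ with $\lambda\neq0$. These two affine combinations involve at most five points altogether, so by (F1) they have the same coefficients. Since $r\neq t$, we can write $\{r,r+1\}=\{j,k\}$ with $j\notin\{t,t+1\}$. The coefficient of $q_j$ in the first combination must vanish. This forces $s=j$, and the first combination reduces to $q_k$. Hence $\ell=\ell_r$ and $y=q_k$, and comparing coefficients again gives $k\in\{t,t+1\}$. So the path lies in $C_w$.
\end{proof}

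\subsection{A triangle complex with property (T)}\label{sec:seed}
Let $\Omega$ be the set of triples $\omega=(u_1,u_2,u_3)$ of vectors in $\ff^4$, and write $t_i$ for the first coordinate of $u_i$. The indices $1,2,3$ are read cyclically. Let $\sigma_i$ be the permutation of $\Omega$ which replaces
\[u_i\quad\text{by}\quad u_i+v(t_{i+1})\]
and leaves the other two vectors unchanged. It adds $1$ to $t_i$, and all its orbits have size $p$.

\begin{lemma}\label{lem:orbits}
On each orbit of $\langle\sigma_i,\sigma_{i+1}\rangle$, the map $\omega\mapsto(u_i,t_{i+1})$ is a bijection to $E$ which takes $\sigma_i$ to $\alpha$ and $\sigma_{i+1}$ to $\beta$. The group $\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is transitive on $\Omega$.
\end{lemma}

\begin{proof}
Fix $u_{i+2}$ and a line parallel to $v(t_{i+2})$. Let $O$ be the set of triples with this value of $u_{i+2}$ and with $u_{i+1}$ on this line. Such sets partition $\Omega$, and are invariant under $\sigma_i$ and $\sigma_{i+1}$. The line is parametrized by its first coordinate, so $\omega\mapsto(u_i,t_{i+1})$ is a bijection $O\to E$. By definition it takes $\sigma_i$ to $\alpha$ and $\sigma_{i+1}$ to $\beta$. Since $\Lambda$ is connected, $O$ is a single orbit. Two triples which differ only in $u_i$ lie in the same set $O$, and transitivity follows.
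\end{proof}

\begin{definition}\label{def:T}
Let $\Delta$ be a triangle with sides labeled $1,2,3$. The complex $T$ is the quotient of $\Omega\times\Delta$ by the relations $(\omega,x)\sim(\sigma_i\omega,x)$ for $x$ in side $i$.
\end{definition}

The edges of $T$ correspond to the orbits of the $\sigma_i$, and its vertices to the orbits of the groups $\langle\sigma_i,\sigma_{i+1}\rangle$. In particular,
\begin{equation}\label{eq:chiT}
\chi(T)=3p^7-3p^{11}+p^{12}.
\end{equation}

\begin{lemma}\label{lem:seed}
$T$ is a connected simplicial complex with all vertex links isomorphic to $\Lambda$, and $\pi_1(T)$ has property (T).
\end{lemma}

\begin{proof}
Lemma~\ref{lem:orbits} shows that $T$ is connected and that its links are copies of $\Lambda$. Each triangle embeds in $T$, and two triangles cannot share two sides, because $\Lambda$ has no double edges. Suppose that the sides labeled $i$ in the triangles $\omega$ and $\omega'$ have the same endpoints. From $\omega'\in\langle\sigma_i,\sigma_{i+1}\rangle\omega$ we get $u'_{i-1}=u_{i-1}$. From $\omega'\in\langle\sigma_{i-1},\sigma_i\rangle\omega$ we get $u'_{i+1}=u_{i+1}$ and $u'_i\in u_i+\ff v(t_{i+1})$. Hence $\omega'\in\langle\sigma_i\rangle\omega$, and the two sides coincide. So $T$ is simplicial, and Theorem~\ref{thm:zuk} applies by Lemma~\ref{lem:graph}\eqref{item:gap}.
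\end{proof}

\section{The truncated cube \texorpdfstring{$P$}{P} and its two hyperbolic structures}\label{sec:cube}

For $0<2a<b<3a$, the Euclidean polyhedron
\[P=\big\{x\in\rr^3 \bigm| |x_1|,|x_2|,|x_3|\leq a,\quad |x_1|+|x_2|+|x_3|\leq b\big\}\]
is a truncated cube. It has $24$ vertices, $36$ edges and $14$ faces. Give the color $i\in\{1,2,3\}$ to the two octagons in the planes $x_i=\pm a$, and give a fourth color $0$ to the eight triangles. Each triangle is adjacent to one octagon of each color. The three faces at any vertex have colors $0,i,i+1$ for some $i\in\{1,2,3\}$.

We regard the open unit ball of $\rr^3$ as the Klein model of $\hh^3$. Recall that if $|y|>1$, then the \emph{polar plane} $\{x\mid x\cdot y=1\}$ is orthogonal to every hyperbolic plane whose extension contains $y$.

\begin{lemma}\label{lem:cube}
Each of the following holds for a suitable choice of $a$ and $b$.
\begin{enumerate}
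\item\label{item:compact} $P$ is a compact polyhedron in $\hh^3$, with dihedral angle $\pi/4$ between adjacent octagons and $\pi/2$ along the sides of the triangles.
\item\label{item:hyperideal} All dihedral angles of $P\cap\hh^3$ equal $\pi/p$, and the vertices of $P$ lie outside the closed ball. Their polar planes cut off pairwise disjoint tetrahedra from $P$, leaving a compact polyhedron $P'\subset\hh^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider half-spaces $x\cdot n\leq c$ and $x\cdot n'\leq c'$, with $0<c<|n|$ and $0<c'<|n'|$. If the number
\[\frac{cc'-n\cdot n'}{\sqrt{(|n|^2-c^2)(|n'|^2-c'^2)}}\]
lies in $(-1,1)$, then their boundary planes meet in $\hh^3$, and this number is the cosine of the dihedral angle. So the angle $\theta$ between adjacent octagons and the angle $\varphi$ between a triangle and an adjacent octagon are given by
\[\cos\theta=\frac{a^2}{1-a^2},\qquad\cos\varphi=\frac{ab-1}{\sqrt{(1-a^2)(3-b^2)}}.\]
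Any $\theta\in(0,\frac\pi3)$ and $\varphi\in(0,\frac\pi2]$ can be achieved. Indeed, the first equation has a solution with $\frac13<a^2<\frac12$, so that $2a<1/a<\sqrt3<3a$. As $b$ runs through $[1/a,\sqrt3)$, the right side of the second equation goes from $0$ to $\infty$.

For such parameters, the line spanned by any edge of $P$ meets $\hh^3$. All vertices of $P$ have the same Euclidean norm, so the point of this line nearest the origin is the midpoint $m$ of the edge. Hence $|m|<1$.

Suppose that the vertices lie outside the closed ball. If $y$ is an endpoint of an edge with midpoint $m$, then $m\cdot y=|m|^2<1<y\cdot y$. So the polar plane of $y$ crosses the edge at a point $x$ strictly between $m$ and $y$, and $|x|^2<x\cdot y=1$. The polar planes therefore cut off tetrahedra which contain less than half of any edge, and so are disjoint. What remains is the convex hull of the crossing points, a compact polyhedron in $\hh^3$.

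Finally, the three dihedral angles at a vertex $y$ are the angles of a spherical triangle if $|y|<1$ (the link), of a Euclidean triangle if $|y|=1$ (a horospherical section), and of a hyperbolic triangle if $|y|>1$ (the polar section). The position of the vertices is thus determined by the sign of $\theta+2\varphi-\pi$. Taking $(\theta,\varphi)=(\frac\pi4,\frac\pi2)$ gives \eqref{item:compact}, and taking $\theta=\varphi=\frac\pi p$ gives \eqref{item:hyperideal}.
\end{proof}

\section{Gluing the truncated cubes}\label{sec:gluing}

\subsection{The pseudomanifold \texorpdfstring{$Z$}{Z}}
Let $\sigma_0$ be the identity of $\Omega$. Take a copy of $P$ for each element of $\Omega\times\{+,-\}$, and define
\[Z=\big(\Omega\times\{+,-\}\times P\big)/\sim,\]
where $\sim$ is generated by
\[(\omega,+,x)\sim(\sigma_i\omega,-,x)\quad\text{for $x$ in a face of color $i\in\{0,1,2,3\}$}.\]
There is a projection $Z\to P$, so each copy of $P$ embeds in $Z$. The complex $Z$ is connected by Lemma~\ref{lem:orbits}, and up to cellular homeomorphism it does not depend on $a$ and $b$.

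Over a triangular face of $P$, the relation of color $0$ forgets the sign, and the other relations become those of Definition~\ref{def:T}. So the preimage of each triangular face is a copy of $T$. Every vertex of $Z$ lies in one of these eight disjoint copies.

\begin{lemma}\label{lem:Z}
The complex $Z$ satisfies the following.
\begin{enumerate}
\item\label{item:edges} Each edge is surrounded by a cycle of $2p$ copies of $P$.
\item\label{item:vertices} The link $L$ of a vertex in $Z$ is obtained from its link $\Lambda$ in the relevant copy of $T$ by attaching a cone to each cycle $C_w$.
\item\label{item:surface} $L$ is a connected closed orientable surface with $\chi(L)=p^4(3-p)$. In particular, $Z$ is a closed $3$-pseudomanifold.
\end{enumerate}
\end{lemma}

\begin{proof}
The copies of $P$ around an edge between faces of colors $i$ and $j$ are, in order,
\begin{equation}\label{eq:around}
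(\omega,-),\quad(\sigma_i^{-1}\omega,+),\quad(\sigma_j\sigma_i^{-1}\omega,-),\quad\dots
\end{equation}
Their number is twice the size of an orbit of $\sigma_j\sigma_i^{-1}$. If one of the colors is $0$, this size is $p$. Otherwise we may assume that $j=i+1$. Then Lemma~\ref{lem:orbits} identifies $\sigma_j\sigma_i^{-1}$ with $\beta\alpha^{-1}$, whose orbits also have size $p$. This proves \eqref{item:edges}.

Now take a vertex of $Z$ at which the colors are $0,i,i+1$. The copies of $P$ containing it are indexed by $O\times\{+,-\}$, where $O$ is an orbit of $\langle\sigma_i,\sigma_{i+1}\rangle$. Identify $O$ with $E$ by Lemma~\ref{lem:orbits}. The copy $(\omega,\pm)$ contributes to $L$ a triangle whose side of color $0$ is the edge $\omega$ of $\Lambda$. Gluing these triangles along their other two sides produces discs, each of which is the cone on a cycle of $2p$ sides of color $0$. Comparing \eqref{eq:around} with \eqref{eq:cycle}, we see that there is one disc for each $w\in\ff^4$, and that its boundary is $C_w$. This proves \eqref{item:vertices}.

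The link $L$ is obtained by gluing the sides of finitely many triangles in pairs, so it is a closed surface. It is connected because $\Lambda$ is. It is orientable because each gluing is the identity map between sides of triangles of opposite signs. Finally, $\chi(L)=\chi(\Lambda)+p^4=3p^4-p^5$.
\end{proof}

\subsection{The hyperbolic manifold \texorpdfstring{$M$}{M}}

\begin{proposition}\label{prop:M}
Choose $P$ as in Lemma~\ref{lem:cube}\eqref{item:hyperideal}, and let $M\subset Z$ be the preimage of $P'$. Then $M$ is a compact connected hyperbolic $3$-manifold with totally geodesic boundary. The components of $\partial M$ are homeomorphic to the vertex links of $Z$, and $\coneoff M$ is homeomorphic to $Z$.
\end{proposition}

\begin{proof}
The copies of $P'$ are glued by the identity maps of their faces, and only the faces in the polar planes remain unglued. By Lemma~\ref{lem:Z}\eqref{item:edges}, the total angle around each edge of $Z$ is $2p\cdot\pi/p=2\pi$. The unglued faces are orthogonal to all adjacent faces. Hence a point on an unglued face has a neighborhood isometric to a hyperbolic half-ball, and any other point has a neighborhood isometric to a hyperbolic ball. The manifold $M$ is connected by Lemma~\ref{lem:orbits}. The tetrahedra removed at a vertex of $Z$ form a cone on its link, and the bases of these disjoint cones are the components of $\partial M$.
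\end{proof}

\subsection{The negatively curved metric on \texorpdfstring{$Z$}{Z}}

\begin{proposition}\label{prop:metric}
Choose $P$ as in Lemma~\ref{lem:cube}\eqref{item:compact}, and give $Z$ and $T$ the resulting piecewise hyperbolic length metrics. Then $Z$ is locally $\CAT{-1}$, and each of the eight inclusions $T\to Z$ is a locally isometric embedding.
\end{proposition}

\begin{proof}
The link of a vertex of $P$ is a spherical triangle with angles $\frac\pi2,\frac\pi2,\frac\pi4$. It is the spherical join of a point with its side of color $0$, which has length $\pi/4$. So in the link $L$ of a vertex of $Z$, the edges of $\Lambda$ have length $\pi/4$, and the disc attached to $C_w$ is the spherical join of $C_w$ with a point. By Lemma~\ref{lem:Z}\eqref{item:vertices}, the Euclidean cone on $L$ is
\begin{equation}\label{eq:gluing}
K(L)=K(\Lambda)\ \cup\bigcup_{w\in\ff^4}\big(K(C_w)\times[0,\infty)\big),
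\end{equation}
where $K(C_w)\times\{0\}$ is glued to $K(C_w)\subset K(\Lambda)$.

By Lemma~\ref{lem:graph}\eqref{item:girth}, every embedded cycle in $\Lambda$ has length at least $2\pi$. Thus $\Lambda$ and the $C_w$ are $\CAT1$, and all the pieces in \eqref{eq:gluing} are $\CAT0$ by Theorem~\ref{thm:BH}\eqref{item:cone}.

Consider a geodesic in $\Lambda$ of length less than $\pi$ with endpoints in $C_w$. If it left $C_w$, it would do so along a path of at most three edges between vertices of $C_w$, which Lemma~\ref{lem:graph}\eqref{item:convex} forbids. So the inclusion $C_w\to\Lambda$ preserves $\min\{d,\pi\}$, and $K(C_w)$ embeds isometrically as a complete convex subspace of $K(\Lambda)$.

Now attach the pieces in \eqref{eq:gluing} one at a time. By Theorem~\ref{thm:BH}\eqref{item:glue}, $K(L)$ is $\CAT0$ and $K(\Lambda)$ embeds isometrically in it. In other words, $L$ is $\CAT1$ and the inclusion $\Lambda\to L$ preserves $\min\{d,\pi\}$. By Theorem~\ref{thm:BH}\eqref{item:link}, $Z$ is locally $\CAT{-1}$ and $T\to Z$ is an isometric embedding near each vertex. The same then holds near every point of $T$, since the local geometry of the pair $(Z,T)$ is constant along each open cell, and each open cell has points arbitrarily close to a vertex.
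\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_p$ be the manifold from Proposition~\ref{prop:M}, and identify $\coneoff M_p$ with $Z$. Lemma~\ref{lem:Z}\eqref{item:surface} and Proposition~\ref{prop:metric} give \eqref{item:negative}.

Fix a copy of $T$ in $Z$. By Proposition~\ref{prop:metric} and Theorem~\ref{thm:BH}\eqref{item:local}, $\pi_1(T)$ is a subgroup of $\pi_1(Z)$ which acts cocompactly on a convex subset $\widetilde T$ of the $\CAT{-1}$ space $\widetilde Z$. It is therefore quasiconvex, and it has property (T) by Lemma~\ref{lem:seed}. If it had finite order $N$, then $N\chi(T)=\chi(\widetilde T)=1$, since $\widetilde T$ is contractible. But $p$ divides $\chi(T)$ by \eqref{eq:chiT}. This proves \eqref{item:T}.

The genus in \eqref{item:char} is given by Lemma~\ref{lem:Z}\eqref{item:surface}. The complex $Z$ consists of $2p^{12}$ copies of $P$. It has $p^7$ cells over each vertex of $P$, $p^{11}$ over each edge, and $p^{12}$ over each face. Hence
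\[\chi(Z)=24p^7-36p^{11}+14p^{12}-2p^{12}=12p^{11}(p-3)+24p^7.\qedhere\]
\end{proof}

The corollary follows by the standard arguments given in \cite[\S 5]{MR26}, which we recall briefly.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each property to be excluded passes to subgroups, so it suffices to exclude it for the infinite group $\pi_1(T)$. A group with property (T) has bounded orbits on $\CAT0$ cube complexes \cite{NR98}, and on Hilbert spaces and real and complex hyperbolic spaces \cite[Theorem 2.12.4 and Corollary 2.7.3]{BHV08}. This excludes the proper actions and the Haagerup property. Its finite index subgroups have finite abelianization \cite[Theorem 1.7.1 and Corollary 1.3.6]{BHV08}, whereas an infinite finitely generated RFRS group virtually maps onto $\zz$ \cite{Ag08}.
\end{proof}

\section{Questions}\label{sec:questions}

Manning and Ruffoni ask whether singularities of sufficiently low genus force cubulability \cite[Question 6.3]{MR26}. Taking $p=13$ shows that genus $142806$ does not. We have made no attempt to minimize this number.

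\begin{question}
What is the least $g$ for which some closed negatively curved $3$-pseudomanifold, with all links of genus at most $g$, has an infinite subgroup with property (T) in its fundamental group?
\end{question}

The polyhedron $P'$ changes with $p$, while the manifolds of \cite{MR26} are all commensurable (see Remark~\ref{rmk:comparison}).

\begin{question}
Can the construction in this paper be carried out with a fixed number of truncated cubes around each edge, and with link graphs of arbitrarily large girth?
\end{question}

\begin{thebibliography}{CCKW22}

\bibitem[Ag08]{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem[B\'S97]{BS97} W. Ballmann and J. \'Swi\k{a}tkowski, \emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. \textbf{7} (1997), 615--645.

\bibitem[BB02]{BB02} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic $3$-space}, Bull. Soc. Math. France \textbf{130} (2002), 457--491.

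\bibitem[BHV08]{BHV08} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CCKW22]{CCKW22} P.-E. Caprace, M. Conder, M. Kaluba, and S. Witzel, \emph{Hyperbolic generalized triangle groups, property (T) and finite simple quotients}, J. Lond. Math. Soc. \textbf{106} (2022); arXiv:2011.09276.

\bibitem[CK23]{CK23} P.-E. Caprace and M. Kassabov, \emph{Tame automorphism groups of polynomial rings with property (T) and infinitely many alternating group quotients}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2210.00730.

\bibitem[CLL14]{CLL14} S. M. Cioab\u{a}, F. Lazebnik, and W. Li, \emph{On the spectrum of Wenger graphs}, J. Combin. Theory Ser. B \textbf{107} (2014), 132--139.

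\bibitem[Da83]{Da83} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983), 293--324.

\bibitem[EJ10]{EJ10} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem[JS26]{JS26} K. Jankiewicz and K. Schreve, \emph{Embedding complexes into pseudomanifolds}, arXiv:2605.02887.

\bibitem[KM]{KM} C. Kelln and J. F. Manning, \emph{Coning off totally geodesic boundary components of a hyperbolic manifold}, preprint.

\bibitem[LMW19]{LMW19} A. Lubotzky, J. F. Manning, and H. Wilton, \emph{Generalized triangle groups, expanders, and a problem of Agol and Wise}, Comment. Math. Helv. \textbf{94} (2019), 53--66.

\bibitem[MR26]{MR26} J. Manning and L. Ruffoni, \emph{Incubulable hyperbolic $3$-pseudomanifold groups}, arXiv:2601.02655.

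\bibitem[NR98]{NR98} G. A. Niblo and M. A. Roller, \emph{Groups acting on cubes and Kazhdan's property (T)}, Proc. Amer. Math. Soc. \textbf{126} (1998), 693--699.

\bibitem[OAI26]{OAI26} OpenAI, \emph{A modulus proof of Cannon's conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[We91]{We91} R. Wenger, \emph{Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s}, J. Combin. Theory Ser. B \textbf{52} (1991), 113--116.

\bibitem[\.Zuk96]{Zuk96} A. \.Zuk, \emph{La propri\'et\'e (T) de Kazhdan pour les groupes agissant sur les poly\`edres}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323} (1996), 453--458.

\end{thebibliography}

\end{document}
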